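# On the Moebius function and time–space bounded computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Moebius function on $n$-digit binary integers has correlation at most $2^{-\delta n}$ with the output of any Turing machine whose time $T$ and space $S$ satisfy $TS\le\delta n^2$. The same holds for the von Mangoldt function after subtracting its Hardy–Littlewood main term. Both results extend to random access machines with sublinear space that probe each word of the input a bounded number of times.

## 0. Introduction

Sarnak [S] asked whether the Moebius function $\mu$ is orthogonal to every bounded function computable in polynomial time from the binary digits of its argument. A positive answer would imply that factoring is hard, and Kalai proposed to study the question in restricted models of computation (see [K-K-V] for a current account). We answer it for Turing machines with subquadratic time–space product.

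Let $N=2^n$ and identify $0\le x<N$ with its digits $x_0,\dots,x_{n-1}$. A *machine with $H$ heads, time $T\ge n$ and space $S$* has at most $2^S$ configurations, one of them initial. Each configuration specifies the positions of $H$ heads on the input. The next configuration is determined by the present one, the number of the step and the $H$ scanned digits, and each head moves by at most one place. The output $F(x)$, with $|F(x)|\le1$, is a function of the configuration after $T$ steps. This includes multitape Turing machines with read-only input and work space $O(S)$, for $S\ge\log n$. Put
$$\Lambda_Q(x)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}\sum_{(a,q)=1}e\Big(\frac{ax}q\Big).$$

**Theorem 1.** *Fix $H$, and a sufficiently small $\tau>0$. There is $\delta>0$ such that, for large $n$, the output of every machine with $H$ heads and $TS\le\delta n^2$ satisfies*
$$\Big|\sum_{0<x<N}\mu(x)F(x)\Big|<N^{1-\delta}.\tag{0.1}$$
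*The same bound holds with $\mu$ replaced by the Liouville function $\lambda$, or by $\Lambda-\Lambda_Q$ with $Q=N^\tau$.*

Randomized machines are included, by fixing their coins. The order $n^2$ is that of the time–space lower bound of Babai, Nisan and Szegedy [B-N-S] for this model. We know of no larger one for any polynomial time function.

Earlier results concern more special classes. Green [Gr] treated $AC^0$. Bourgain [B1], [B2], [B3] treated Walsh functions and monotone functions, and showed that the low levels of the Fourier–Walsh spectrum of $\mu$ carry little mass. Kalai, Kumar and Volk [K-K-V] treat functions of Walsh $\ell^1$-norm at most $2^{\varepsilon n}$, and with them several classes of algebraic circuits. The theorems of Mauduit and Rivat [M-R] on the sum of digits and of Müllner [Mu] on automatic sequences correspond to one pass over the input with bounded memory.

We also allow random access. Divide the input into $m$ words of $w$ digits. A *branching program of space $S$* is an acyclic graph with at most $2^S$ nodes. Each nonterminal node probes a word and branches on its value. Terminal nodes carry outputs of modulus at most 1.

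**Theorem 2.** *Fix $k\geq1$, and a sufficiently small $\tau>0$. There is $\delta>0$ such that the conclusions of Theorem 1 hold for every branching program with $m,w\ge1/\delta$ and $S\le\delta n$ that probes each word at most $k$ times on each input. More generally, it suffices that on each input, and for each $l\le m$, the $l$ lowest words receive at most $kl+\delta m$ probes in total, and so do the $l$ highest.*

Both theorems follow from one estimate. Let $0<\theta<\frac14$ be a small absolute constant, specified in §4. Call $D\subset\{0,\dots,n-1\}$ *$\sigma$-thin* if it is a union of at most $\sigma n$ intervals and
$$|D\cap[0,l)|,\ \ |D\cap[n-l,n)|\ \le\ \theta l+\sigma n\qquad(0\le l\le n).\tag{0.2}$$

**Theorem 3.** *Fix $r$, and a sufficiently small $\tau>0$. There are $\sigma,\delta>0$ such that the conclusions of Theorem 1 hold for $F=f_1\cdots f_r$, whenever $|f_j|\le1$ and $f_j$ depends only on the digits in a $\sigma$-thin set $D_j$.*

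The functions $f_j$ are otherwise arbitrary, and $\theta$ does not depend on $r$. We record one more consequence.

**Corollary 4.** *The conclusions of Theorem 1 hold for $F=e(P(x_0,\dots,x_{n-1}))$, uniformly over real polynomials $P$ of bounded degree. In particular, all Fourier–Walsh coefficients of $\mu$ are at most $2^{-\delta n}$.*

We use as a black box the theorem of the recent preprint [O], that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Any fixed half-plane $\operatorname{Re}s>1-c$ would do, and such an input is necessary. Indeed, for a fixed character $\chi$, the function $\chi(x)1_{x\le X}$ is computed in one pass with space $O(\log n)$. So (0.1) itself implies a common zero-free half-plane. This contrasts with [B2], where exceptional characters could be separated from Walsh functions.

The passage from machines to products follows [B-N-S] and [B-J-S]. A product as in Theorem 3 is controlled by a box norm in $r$ sparse sets of directions. In a bilinear sum $\sum\alpha(a)\beta(b)F(ab)$, the average over $b$ allows us to replace these directions by uniform ones. This step rests on concatenation, due to Tao and Ziegler [T-Z] and made quantitative in [P-P] and [K-K-L]. Green and Sawhney [G-S] applied concatenation to bilinear sums in another problem. Linear sums are made bilinear by inserting small prime factors, in the spirit of [Ka] and [B-S-Z]. We also need a power saving for Gowers norms of $\mu$, which the bounds of [T-T] and [L] do not provide. It is derived in §3 by a variant of Peluse's degree lowering [P].

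The condition on the two ends of the input in Theorem 2, and the requirement $w\ge1/\delta$, come from the method. We have not been able to treat all branching programs of linear length.

## 1. Preliminaries

The constants $c,C>0$ may change from line to line. They may depend on $r,s,\tau$, but not on $\sigma$, $n$ or $F$. We write $u\lesssim v$ for $u\ll_\varepsilon N^\varepsilon v$ for all $\varepsilon>0$. In statements at a scale $X$, this refers to $X$ in place of $N$. Put $K=N^\sigma$.

Let $\Delta_hf(x)=f(x)\overline{f(x+h)}$. For a vector $h$, let $\Delta_h$ be the composition of the $\Delta_{h_j}$. Let $\mathcal C$ denote conjugation. Given probability measures $\pi_1,\dots,\pi_r$ on an abelian group, take independent $y_j^0,y_j^1\sim\pi_j$ and put
$$\square f(x)=\mathbb E\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}f\Big(x+\sum_jy_j^{\omega_j}\Big)\ge0.\tag{1.1}$$
If $|\phi_j|\le1$ and $\phi_j(y)$ does not depend on $y_j$, then $r$ applications of Cauchy–Schwarz give
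$$\Big|\mathbb E_{y_j\sim\pi_j}f(x+y_1+\dots+y_r)\prod_j\phi_j(y)\Big|^{2^r}\le\square f(x).\tag{1.2}$$
On a finite group, with $\rho_j$ the law of $y_j^1-y_j^0$, we define
$$\|f\|^{2^r}_{\pi_1,\dots,\pi_r}=\mathbb E_x\square f(x)=\mathbb E_{h_j\sim\rho_j}\mathbb E_x\Delta_hf(x).\tag{1.3}$$
Uniform measures give the Gowers norm $U^r$, whose standard properties we use freely.

For $f$ supported in an interval of length $O(X)$ in $\mathbb Z$, put $\|f\|_{U^s(X)}^{2^s}=X^{-s-1}\sum_{x,h}\Delta_hf(x)$. This is comparable to the norm on $\mathbb Z/M\mathbb Z$ for a suitable $M\asymp X$. For $s\ge2$, restricting $f$ to an interval increases it by a factor $O(\log X)$ at most, by Fourier expansion of the cutoff. For $r\ge2$, applying (1.2) in $\mathbb Z/M\mathbb Z$ and absorbing the cutoffs on $y$ into the $\phi_j$ gives
$$\sum_{|x|\ll X}\Big|\mathbb E_{y\in[1,X]^r}f\Big(x+\sum_jy_j\Big)\prod_j\phi_j(x;y)\Big|\ll X\|f\|_{U^r(X)}.\tag{1.4}$$

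The zero-free half-plane implies (see [B-H]) that for an absolute $c>0$
$$\sup_\alpha\Big|\sum_{x\le X}\mu(x)e(\alpha x)\Big|\ll X^{1-c}.\tag{1.5}$$
The same bound follows for $\sum_{x\le X,\,q|x}\mu(x)$, uniformly in $q$. By partial summation, and the behavior of $\sum_{q|d}\mu(d)d^{-s}$ at $s=1$, we obtain uniformly in $q$
$$\sum_{d\le V,\ q|d}\frac{\mu(d)}d\ll V^{-c},\qquad-\sum_{d\le V,\ q|d}\frac{\mu(d)\log d}d=\frac{\mu(q)}{\varphi(q)}+O(V^{-c}).\tag{1.6}$$
With $*$ denoting Dirichlet convolution, Vaughan's identity reads
$$\mu=2\mu_{\le U}-\mu_{\le U}*\mu_{\le U}*1+\mu_{>U}*\mu_{>U}*1.\tag{1.7}$$

**Lemma 1** ([G-T], Lemma 4.5). *For each $d$ there is $C$ with the following property. Let $f(x)=\alpha x^d+\cdots$ be a real polynomial with $\|f(x)\|\le\varepsilon$ for at least $pY$ integers in an interval of length $Y$. Assume $\varepsilon\le p^C/C$ and $Y\ge Cp^{-C}$. Then $\|q\alpha\|\le Cp^{-C}\varepsilon Y^{-d}$ for some $1\le q\le Cp^{-C}$.*

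We will use the following thin sets. Given $d$, cut the digit positions into blocks of length $\ell=[\sigma n/d]$, and color the blocks periodically with $\lceil d/\theta\rceil$ colors. Then, for large $n$,
$$\text{any union of at most $d$ color classes is $\sigma$-thin.}\tag{1.8}$$

Until the end of §5, $F$ is as in Theorem 3, extended by zero outside $[0,N)$. Using (1.8) with $d=1$, we add a bounded number of factors equal to 1. Thus we may assume that $r\ge2$ and that the $D_j$ cover all positions.

Let $\nu_j$ be the uniform measure on the integers in $[0,N)$ whose digits in $D_j$ vanish. For $0\le c<d$, let $\nu_j^{d,c}$ be the law of $(y-c)/d$, where $y\sim\nu_j$ is conditioned on $y\equiv c\pmod d$. We write $\mathbb E_{\mathbf c}$ for the average over independent $c_j$ distributed as $y_j\bmod d$. The operation (1.1) for the measures $\nu_j^{d,c_j}$ is denoted $\square_{d,\mathbf c}$.

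**Lemma 2.** *For $\alpha:\mathbb Z\to\mathbb C$ and $d\le N$,*
$$\Big|\sum_a\alpha(a)F(da)\Big|\ll K^C\frac Nd\,\mathbb E_{\mathbf c}\Big(\frac dN\sum_{|a|\le CN/d}\square_{d,\mathbf c}\alpha(a)\Big)^{1/2^r}.$$

*Proof.* Cut the positions into $m\le2r\sigma n+1$ intervals $[n_i,n_i+\ell_i)$, so that each $D_j$ is a union of them. For $u\in\mathbb Z^m$ put $[u]=\sum u_i2^{n_i}$, and let $\mathcal B=\prod[0,2^{\ell_i})$. Regard $f_j$ as a function of the coordinates $u_i$ belonging to $D_j$, equal to zero if one of them is outside its range. Since the $D_j$ cover all positions,
$$F(x)=\sum_{[u]=x}\prod_jf_j(u).$$

Write $y_j=[v_j]$ with $v_j\in\mathcal B$. Replace $u$ by $u+v_1+\dots+v_r$ and average over $y_j\sim\nu_j$. The $j$-th factor does not depend on $v_j$. The contributing $u$ lie in $(r+1)^m\ll K^C$ translates of $\mathcal B$, on each of which $[\cdot]$ is injective. Hence $F$ is a sum of $O(K^C)$ functions
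$$\mathbb E_y\prod_j\phi_j(x-y_1-\dots-y_r;\,y),$$
where $\phi_j(z;y)$ is 1-bounded, is independent of $y_j$ for fixed $z$, and vanishes for $|z|>2rN$.

Put $x=da$ and $y_j=c_j+dy_j'$, and replace $a$ by $a+\sum y_j'$. Then $z=da-\sum c_j$ does not involve $y'$. Apply (1.2) for each $\mathbf c$ and $a$, and then Hölder's inequality. ∎

Fix $j$ and write $\nu=\nu_j$ and $\widehat\nu(\zeta)=\sum\nu(y)e(-\zeta y)$. Let $\rho,\rho^{d,c}$ be the difference measures of $\nu,\nu^{d,c}$. Given $\eta>0$, call a class $c\bmod d$ *good* if its mass $\nu[c]$ is at least $\eta/d$. The other classes have total mass at most $\eta$. Bounding $1/\nu[c]$ by $d/\eta$, and using Parseval's identity mod $d$ for (1.10), we get
$$\sum_{c\text{ good}}\nu[c]\,\rho^{d,c}(h)\le\eta^{-1}d\,\rho(dh),\tag{1.9}$$
$$\sum_{c\text{ good}}\nu[c]\,|\widehat{\nu^{d,c}}(\xi)|^2\le\eta^{-1}\sum_{i\bmod d}\Big|\widehat\nu\Big(\frac{\xi+i}d\Big)\Big|^2.\tag{1.10}$$

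Let $\operatorname{den}\xi$ be the denominator of $\xi\in\mathbb Q/\mathbb Z$. For $\zeta\in\mathbb T$ put $\operatorname{ht}\zeta=\min_{q\ge1}\max(q,N\|q\zeta\|)$. By Dirichlet's theorem, $\operatorname{ht}\zeta\le N^{1/2}$.

**Lemma 3.** *For $1\le R\le N^{1/2}$,*
$$\sum_{\operatorname{den}\zeta\le R}|\widehat\nu(\zeta)|^2\ll KR^{2\theta},\qquad N\int_{\operatorname{ht}\zeta\le R}|\widehat\nu(\zeta)|^2d\zeta\ll K^2R^{3\theta}.$$

*Proof.* We may take $R=2^l$. Let $\nu'$ and $\nu''$ be the laws of the parts of $y\sim\nu$ in positions $[0,2l)$ and $[n-l,n)$. The measure $\nu'$ is supported in $[0,R^2)$, and $\|\nu'\|_2^2\le KR^{2\theta-2}$ by (0.2). Since $|\widehat\nu|\le|\widehat{\nu'}|$, the large sieve gives the first bound.

Suppose $4R^3\le N$. Then $|\widehat\nu|\le|\widehat{\nu'}||\widehat{\nu''}|$. The domain of integration is covered by the arcs $|\zeta-a/q|\le R/N$ with $q\le R$, which are $\frac12R^{-2}$-separated. By the large sieve, the maxima of $|\widehat{\nu'}|^2$ on these arcs have sum $O(KR^{2\theta})$. The function $\widehat{\nu''}$ has period $R/N$, so the integral of $|\widehat{\nu''}|^2$ over each arc is $2RN^{-1}\|\nu''\|_2^2\le2KR^\theta/N$. This gives the second bound.

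If $4R^3>N$, use Parseval's identity and $N\|\nu\|_2^2\le KN^\theta$. ∎

## 2. Divisor Sums Contribution

A *divisor sum of level $V$* is a function $\gamma(x)=\sum_{d\le V}c_d1_{d|x}$ with $|c_d|\lesssim1$. It is periodic. Its box norms and Fourier coefficients are taken over a period, so that $\widehat\gamma(a/q)=\sum_{q|d}c_d/d$ for $(a,q)=1$.

**Lemma 4.** *Let $\gamma$ have level $V\le N$, and let $\pi_1,\dots,\pi_r$ be probability measures on $\mathbb Z$, with $r\ge2$. Put*
$$L_j=\sum_{\operatorname{den}\xi\le V^{2^r}}(\operatorname{den}\xi)^{-3/2}|\widehat\pi_j(\xi)|^2.$$
*Then*
$$\|\gamma\|_{\pi_1,\dots,\pi_r}\lesssim(L_1\cdots L_r)^C\|\widehat\gamma\|_\infty^c.\tag{2.1}$$
*If $s\ge2$, $I$ is an interval of length at most $X$, and $V^{2^{s+2}}\le X$, then*
$$\|\gamma1_I\|_{U^s(X)}\lesssim\|\widehat\gamma\|_\infty^c+X^{-c}.\tag{2.2}$$

*Proof.* Expand $\Delta_h\gamma$, where $h$ has $r-1$ coordinates. Each tuple of divisors contributes a multiple of the indicator of at most one class modulo their least common multiple $\ell\le V^{2^{r-1}}$. There are $\lesssim1$ tuples for each $\ell$. Hence, uniformly in $h$,
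$$|\widehat{\Delta_h\gamma}(\xi)|\lesssim1/\operatorname{den}\xi,\tag{2.3}$$
and the coefficient vanishes when $\operatorname{den}\xi>V^{2^r}$. With $h_j\sim\rho_j$ for $2\le j\le r$, it follows that
$$\|\gamma\|^{2^r}_{\pi_1,\dots,\pi_r}=\mathbb E_h\sum_\xi|\widehat{\Delta_h\gamma}(\xi)|^2|\widehat\pi_1(\xi)|^2\lesssim L_1\max_\xi\big(\mathbb E_h|\widehat{\Delta_h\gamma}(\xi)|^2\big)^{1/4}.$$
For $k$ uniform over a period, the inner average below is nonnegative, and so
$$\mathbb E_h|\widehat{\Delta_h\gamma}(\xi)|^2=\mathbb E_ke(k\xi)\,\mathbb E_{h,x}\Delta_h\Delta_k\gamma(x)\le\|\gamma\|^{2^r}_{\mathrm{unif},\pi_2,\dots,\pi_r}.\tag{2.4}$$
Replacing the measures one at a time gives $\|\gamma\|_{\pi_1,\dots,\pi_r}\lesssim(\prod L_j)^C\|\gamma\|^c_{U^r}$.

Next, $\|\gamma\|_{U^{s+1}}^{2^{s+1}}=\mathbb E_h\sum_\xi|\widehat{\Delta_h\gamma}(\xi)|^4$, where $h$ has $s-1$ uniform coordinates. The series $\sum_\xi(\operatorname{den}\xi)^{-7/2}$ converges. Thus (2.3) and (2.4) give $\|\gamma\|_{U^{s+1}}\lesssim\|\gamma\|_{U^s}^{1/8}$ for $s\ge2$, and $\|\gamma\|_{U^2}\lesssim\|\widehat\gamma\|_\infty^{1/8}$. This proves (2.1).

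For (2.2), the pairs $(x,h)$ with all $x+\omega\cdot h\in I$ lie in a convex region of diameter $O(X)$. Each of the $V^{2^s}$ tuples of divisors imposes a condition of period at most $V^{2^s}$. Counting lattice points gives
$$\|\gamma1_I\|_{U^s(X)}^{2^s}\lesssim\|\gamma\|_{U^s}^{2^s}+V^{2^{s+1}}/X.\qquad∎$$

Let $\mathcal P$ be the set of primes in $(P,2P]$, and put
$$\varpi(m)=\frac1{|\mathcal P|}\sum_{p\in\mathcal P,\ p|m}p.\tag{2.5}$$
Then $\varpi-1$ is a divisor sum of level $2P$, and its Fourier coefficients are at most $1/|\mathcal P|$.

**Lemma 5.** *For $P=N^{2^{-r-4}}$,*
$$\sum_{d\le N^{1/3}}\Big|\sum_{m\ge1}(\varpi(m)-1)F(dm)\Big|\ll K^CN^{1-c}.$$

*Proof.* Restrict to $D\le d<2D$ and apply Lemma 2 to $\varpi-1$; the term $m=0$ is negligible. The average over $a$ agrees with the average over a period, up to an error $\lesssim P^{2^r}d/N$. It therefore suffices to bound $\mathbb E_d\mathbb E_{\mathbf c}\|\varpi-1\|$, where the norm is taken with the measures $\nu_j^{d,c_j}$.

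We estimate the quantities $L_j$ for these measures. In (1.10), the point $\zeta=(\xi+i)/d$ has denominator $q\le N^{1/2}$, and $\operatorname{den}\xi=q/(q,d)$. Also $\mathbb E_d(q,d)\lesssim1$. By Lemma 3,
$$\mathbb E_d\sum_{c\text{ good}}\nu_j[c]\,L_j\lesssim\eta^{-1}\sum_{\operatorname{den}\zeta\le N^{1/2}}\frac{|\widehat\nu_j(\zeta)|^2}{\operatorname{den}\zeta}\ll\eta^{-1}K.$$
Thus all $L_j\le K\eta^{-2}$, outside a set of $(d,\mathbf c)$ of measure $\lesssim\eta$. On that set, bound the box norm by the $L^{2^r}$ norm, which is $\lesssim1$. Elsewhere use (2.1). The average is $\lesssim\eta+(K/\eta)^CP^{-c}$, and we take $\eta$ to be a small negative power of $N$. ∎

## 3. Bilinear Analysis (I)

This section does not involve $F$. We show that multiplicative convolution raises the order of uniformity by one.

**Lemma 6.** *Let $s\ge3$ and $\varepsilon_0>0$. Let $\alpha,\beta$ be 1-bounded and supported in $(A,2A]$ and $(B,2B]$. Put $X=AB$ and assume $A,B\ge X^{\varepsilon_0}$. Then, with $c=c(s,\varepsilon_0)$,*
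$$\|\alpha*\beta\|_{U^s(X)}\lesssim\|\alpha\|^c_{U^{s-1}(A)}+X^{-c}.$$

*Proof.* Put $g=\alpha*\beta$, so $|g|\lesssim1$. Let $P$ be a sufficiently small power of $X$, depending on $s$ and $\varepsilon_0$. Assume $\|g\|_{U^s(X)}\ge\eta$, where $1\ge\eta\ge P^{-c_1}$ and $c_1$ is sufficiently small. The symbols $\gtrapprox$ and $\lessapprox$ allow factors $\eta^{\pm C}$ and $X^{\pm\varepsilon}$, with $C$ independent of $c_1$. We must show that $\|\alpha\|_{U^{s-1}(A)}\gtrapprox1$.

For $k\in\mathbb Z^{s-1}$ put $\Gamma_f(k)=\sum_x\Delta_kf(x)$, and let $g_{b,c}(a)=g(ab+c)$. We have
$$\sum_k\Gamma_f(k)\overline{\Gamma_{f'}(k)}=\sum_z\sum_{k,a}\Delta_k\big(f\,\overline{f'(\cdot+z)}\big)(a)\ge0,\qquad\Gamma_g(bk)=\sum_{0\le c<b}\Gamma_{g_{b,c}}(k).\tag{3.1}$$
Hence $\Phi(b)=\sum_k\Gamma_\alpha(k)\overline{\Gamma_g(bk)}$ is nonnegative for all $b\ge1$.

*Step 1: $\Phi$ is large on average.* In $\sum_{x,h}\Delta_hg(x)$, expand the factor $g(x)$, and write $x=ab$ and $h_i=bk_i+c_i$ with $0\le c_i<b$. Fix $b$, the $c_i$, and $z=k_s$, where $|z|\ll A$. The remaining sum is a Gowers inner product of order $s-1$ at scale $A$. One of its entries is $\alpha\,\overline{g_{b,c_s}(\cdot+z)}$.

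By the Gowers–Cauchy–Schwarz inequality, the $U^{s-1}(A)$ norm of this entry has average $\gtrapprox1$ over $b,c_s,z$. Hölder's inequality and (3.1) give
$$\sum_{B<b\le2B}\Phi(b)\gtrapprox BXA^s.\tag{3.2}$$

*Step 2: reduction to small multipliers.* Fix $k$ with $|k_i|\le A$, and let $f=(\varpi-1)1_{(B,2B]}$. Consider
$$\sum_bf(b)\Gamma_g(bk)=\sum_{x,b}f(b)\prod_{\omega\in\{0,1\}^{s-1}}\mathcal C^{|\omega|}g(x+b\,\omega\cdot k).$$
Replace $(b,x)$ by $(b+\sum u_\omega,\ x-\sum u_\omega\,\omega\cdot k)$, and average over $u_\omega\in[1,B]$. The factor indexed by $\omega$ does not depend on $u_\omega$. By (1.4) and (2.2), the sum is $\lesssim XBP^{-c}$.

Since $\sum_k|\Gamma_\alpha(k)|\ll A^s$, we may insert the weight $\varpi(b)$ in (3.2). By positivity,
$$\sum_{b_1\asymp B/P}\ \sum_{P<t\le2P}\Phi(b_1t)\gtrapprox BXA^s.$$
Split $\Gamma_g$ into classes modulo $b_1$, as in (3.1), and put $Y=PA$. We find one function $G=g_{b_1,c}$, supported in $|x|\ll Y$, such that
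$$\sum_{P<t\le2P}\sum_k\Gamma_\alpha(k)\overline{\Gamma_G(tk)}\gtrapprox PYA^s.\tag{3.3}$$

*Step 3: a common frequency.* For $h\in\mathbb Z^{s-2}$ and $0\le c<t$, put $\alpha_h=\Delta_h\alpha$ and $G_{h,t,c}(a)=(\Delta_{th}G)(ta+c)$. Apply Parseval's identity in the last coordinate of $k$. Then (3.3) becomes
$$\sum_{|h_i|\le A}\int_{\mathbb T}|\widehat{\alpha_h}(\psi)|^2m_h(\psi)\,d\psi\gtrapprox PYA^s,\qquad m_h=\sum_{t,c}|\widehat{G_{h,t,c}}|^2.$$
We have $\int m_h\lesssim PY$. So we may restrict the integral to the set where $|\widehat{\alpha_h}|\gtrapprox A$, which has measure $\lessapprox1/A$. It follows that for $\gtrapprox A^{s-2}$ values of $h$ there is $\psi=\psi(h)$ in this set with $m_h(\psi)\gtrapprox PYA$. Since $|\widehat{G_{h,t,c}}|\lesssim A$,
$$|\widehat{\alpha_h}(\psi)|\gtrapprox A,\qquad\sum_{t,c}|\widehat{G_{h,t,c}}(\psi)|\gtrapprox PY.\tag{3.4}$$

*Step 4: $\psi$ lies on a major arc.* Fix such $h$ and $\psi$. Choosing a phase for each $c$, we obtain unimodular functions $p_t$ with
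$$p_t(x+t)=e(\psi)p_t(x),\qquad\sum_{t,x}\overline{p_t(x)}\prod_{\omega\in\{0,1\}^{s-2}}\mathcal C^{|\omega|}G(x+t\,\omega\cdot h)\gtrapprox PY.$$
Here we set $p_t=0$ for $t\notin(P,2P]$.

The factor indexed by $\omega$ is constant along the direction $(1,-\omega\cdot h)$ in the $(t,x)$ plane. Apply (1.2) in $\mathbb Z^2$ with these $m=2^{s-2}$ directions and steps uniform in $[1,P]$. We obtain $\gtrapprox P^{m+1}$ points $(t,v)\in[-CP,CP]^{m+1}$ for which
$$\Big|\sum_{|x|\le CY}\ \prod_{\iota\in\{0,1\}^m}\mathcal C^{|\iota|}p_{t_\iota}(x+x_\iota)\Big|\gtrapprox Y,\qquad t_\iota=t+\iota\cdot v\in(P,2P],\tag{3.5}$$
with certain integer shifts $x_\iota$. Put
$$M=\prod_\iota t_\iota,\qquad W(t,v)=M\sum_\iota\frac{(-1)^{|\iota|}}{t_\iota}.$$
Translating $x$ by $M$ multiplies the product in (3.5) by $e(\psi W)$. So the sum is $O(M/\|\psi W\|)$, and
$$\|\psi W(t,v)\|\lessapprox P^{2^m}/Y.\tag{3.6}$$

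Now $W$ is a homogeneous integer polynomial of degree $2^m-1$. It does not vanish at $(1,\dots,1)$, because
$$\sum_\iota\frac{(-1)^{|\iota|}}{1+|\iota|}=\int_0^\infty e^{-y}(1-e^{-y})^m\,dy>0.$$
Some line parallel to $(1,\dots,1)$ contains $\gtrapprox P$ of our points. Along it, $\psi W$ has leading coefficient $\psi W(1,\dots,1)$. Lemma 1 applies by the choice of $P$ and $\eta$. It gives a positive integer $q\lessapprox1$ with
$$\|q\psi\|\lessapprox P/Y=1/A.\tag{3.7}$$

*Step 5: conclusion.* The derivative of $\widehat{\alpha_h}$ is $O(A^2)$. By (3.4), (3.7) and the pigeonhole principle, there is a single $\psi_0$ such that $|\widehat{\alpha_h}(\psi_0)|\gtrapprox A$ for $\gtrapprox A^{s-2}$ values of $h$. Since $s\ge3$, we have $\sum_h\Gamma_\alpha(h,l)\ge0$ for each $l$. Therefore
$$A^s\lessapprox\sum_h|\widehat{\alpha_h}(\psi_0)|^2=\sum_le(l\psi_0)\sum_h\Gamma_\alpha(h,l)\le A^s\|\alpha\|^{2^{s-1}}_{U^{s-1}(A)}.\qquad∎$$

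**Lemma 7.** *Let $I\subset[1,X]$ be an interval.*

*(a) For $s\ge2$, $\|\mu1_I\|_{U^s(X)}\ll X^{-c}$.*

*(b) Let $s\ge3$ and $\varepsilon_0>0$. Let $\alpha$ be the restriction of $\mu$ or $\mu\cdot\log$ to an interval in $(X^{\varepsilon_0},\infty)$, and let $|\beta|\lesssim1$. Assume that $\beta$ is supported in $(X^{\varepsilon_0},\infty)$, or that $\alpha$ is supported in $[1,X^{1/2}]$. Then $\|(\alpha*\beta)1_I\|_{U^s(X)}\ll X^{-c}$, with $c=c(s,\varepsilon_0)$.*

*Proof.* For $s=2$, (a) follows from (1.5). Assume (a) for $s-1$.

To prove (b), decompose $\alpha$ and $\beta$ dyadically. Pieces with $AB\ge X$ vanish on $I$. Pieces with $AB\le X^{3/4}$ are negligible because their support is short. In the remaining pieces both $A$ and $B$ exceed a fixed power of $X$. Remove the cutoff $1_I$ and apply Lemma 6. The norm of the piece of $\alpha$ is bounded by (a) for $s-1$ and partial summation.

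To prove (a) for $s$, use (1.7) with $U=X^{2^{-s-3}}$. The first term has short support, and the third is covered by (b). The second is a divisor sum of level $U^2$. Its Fourier coefficient at $a/q$ is
$$\sum_{d_1\le U}\frac{\mu(d_1)}{d_1}\sum_{\substack{d_2\le U\\ q/(q,d_1)\,\mid\,d_2}}\frac{\mu(d_2)}{d_2}\lesssim U^{-c}$$
by (1.6), so (2.2) applies. ∎

## 4. Bilinear Analysis (II)

The next lemma is a form of the concatenation argument of [K-K-L]. We include the proof.

**Lemma 8.** *Let $G$ be a finite abelian group and $i$ a random index. Let $\pi_{j,i}$, $1\le j\le r$, be probability measures on $G$ whose difference measures satisfy*
$$|G|\sum_h\big(\mathbb E_i\rho_{j,i}(h)\big)^2\le L\qquad(1\le j\le r).\tag{4.1}$$
*Then for $|f|\le1$ and $s_r=2^{r+1}-1$,*
$$\mathbb E_i\|f\|_{\pi_{1,i},\dots,\pi_{r,i}}\le L^C\|f\|^c_{U^{s_r}}.$$

*Proof.* We use induction on $r$. The norm for an empty list of measures is understood to be $|\mathbb Ef|$. Let $i'$ be an independent copy of $i$. Write $\|\cdot\|_i$ for the norm with measures $\pi_{2,i},\dots,\pi_{r,i}$, and $\|\cdot\|_{i,i'}$ for the norm with the lists for $i$ and $i'$ joined.

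By (1.3), $\|f\|^{2^r}_{\pi_{1,i},\dots,\pi_{r,i}}=\mathbb E_xf(x)\mathcal D_i(x)$, where
$$\mathcal D_i(x)=\mathbb E_{h,k}\,\overline{f(x+h)}\prod_{\omega\ne0}\mathcal C^{|\omega|}\Delta_hf(x+\omega\cdot k).$$
Here $h\sim\rho_{1,i}$, and $k=(k_2,\dots,k_r)$ with $k_j\sim\rho_{j,i}$. By Cauchy–Schwarz, the square of the average over $i$ is at most $\mathbb E_{i,i'}\mathbb E_x\mathcal D_i\overline{\mathcal D_{i'}}$.

In this expression write $k_j=y_j^1-y_j^0$ and $k_j'=z_j^1-z_j^0$, and translate $x$ by $\sum_j(y_j^0+z_j^0)$. Every factor other than $\overline{f(x+h)}f(x+h')$ is then independent of one of the $y_j^0,z_j^0$. Fix $h,h'$ and the $y_j^1,z_j^1$, and apply (1.2). This gives
$$\big(\mathbb E_i\|f\|^{2^r}_{\pi_{1,i},\dots,\pi_{r,i}}\big)^2\le\mathbb E_{i,i'}\mathbb E_{h,h'}\|\Delta_{h-h'}f\|_{i,i'}.\tag{4.2}$$

The law of $h-h'$ has Fourier transform $\widehat\rho_{1,i}\widehat\rho_{1,i'}$, and $0\le\widehat\rho\le1$. Its density with respect to the uniform measure therefore has mean square
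$$\sum_\xi\big(\mathbb E_i\widehat\rho_{1,i}(\xi)^2\big)^2\le\sum_\xi\big(\mathbb E_i\widehat\rho_{1,i}(\xi)\big)^2\le L.$$
So (4.2) is at most $L^{1/2}\big(\mathbb E_{h\in G}\mathbb E_{i,i'}\|\Delta_hf\|^2_{i,i'}\big)^{1/2}$. This settles $r=1$.

Let $r\ge2$, $s'=s_{r-1}$ and $|g|\le1$. We have $\|g\|_{i,i'}^{2^{2r-2}}=\mathbb E_{k'}\|\Delta_{k'}g\|_i^{2^{r-1}}$. Apply the induction hypothesis in $i$, with $i'$ and $k'$ fixed. Next use
$$\mathbb E_{k'}\|\Delta_{k'}g\|_{U^{s'}}^{2^{s'}}=\mathbb E_{l\in G^{s'}}\|\Delta_lg\|_{i'}^{2^{r-1}},$$
and apply the hypothesis in $i'$. With Hölder's inequality, this yields $\mathbb E_{i,i'}\|g\|_{i,i'}\le L^C\|g\|^c_{U^{2s'}}$. Take $g=\Delta_hf$ and note that $2s'+1=s_r$. ∎

From now on $s=s_r$ and $U=N^{1/20}$. For $B$ a power of 2, put
$$\mathcal T(\alpha;B)=\frac1N\sum_{B\le b<2B}\Big|\sum_{a\ge1}\alpha(a)F(ab)\Big|.$$

**Lemma 9.** *Let $U/2\le B\le N/U$, $A=N/B$ and $|\alpha|\lesssim1$. Then*
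$$\mathcal T(\alpha;B)\lesssim K^C\|\alpha1_{[1,A]}\|^c_{U^s(A)}.$$

*Proof.* We may assume that $\alpha$ is 1-bounded and supported in $[1,A]$. Embed it in $\mathbb Z/M\mathbb Z$, with $M\asymp A$ large enough to avoid wrap-around. By Lemma 2, it suffices to bound
$$\mathbb E_b\mathbb E_{\mathbf c}\|\alpha\|_{\nu_1^{b,c_1},\dots,\nu_r^{b,c_r}}.$$
Whenever $c_j$ is not good, replace $\nu_j^{b,c_j}$ by the uniform measure. This changes the average by at most $r\eta$.

We verify (4.1) for the index $i=(b,\mathbf c)$. Fix $j$. By (1.9), the left side of (4.1) is
$$\ll1+\eta^{-2}AB^2\sum_{|h|\le A}\mathbb E_{b,b'}\rho(bh)\rho(b'h).$$
Majorize the cutoff on $h$ by a nonnegative function whose Fourier transform is $O(A)$ and supported in $\|\xi\|\le1/A$. Since $\rho(x)=\int|\widehat\nu(\zeta)|^2e(x\zeta)\,d\zeta$, we get the bound
$$\ll1+\eta^{-2}N^2\iint|\widehat\nu(\zeta)|^2|\widehat\nu(\zeta')|^2\,p(\zeta,\zeta')\,d\zeta\,d\zeta',\tag{4.3}$$
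where $p(\zeta,\zeta')$ is the proportion of pairs $(b,b')$ with $\|b\zeta-b'\zeta'\|\le1/A$.

Apply Lemma 1 with $d=1$ to the variable $b$, for a suitable fixed $b'$. Either $p\ll U^{-1/C}$ or $\operatorname{ht}\zeta\ll p^{-C}$, with $C$ absolute. The same holds for $\zeta'$. Heights are at most $N^{1/2}=U^{10}$, so there is an absolute $0<c_2<1$ with
$$p(\zeta,\zeta')\ll(\operatorname{ht}\zeta\cdot\operatorname{ht}\zeta')^{-c_2}.$$
We now fix $\theta=c_2/4$. Summing Lemma 3 over dyadic heights gives $N\int|\widehat\nu|^2(\operatorname{ht}\zeta)^{-c_2}d\zeta\ll K^2$. Hence (4.3) is $O(K^4\eta^{-2})$.

By Lemma 8,
$$\mathcal T(\alpha;B)\ll K^C\big(\eta+\eta^{-C}\|\alpha\|^c_{U^s(A)}\big),$$
and we optimize in $\eta$. ∎

## 5. Proof of Theorem 3

Call a quantity *small* if it is $O(K^CN^{-c})$. By Lemmas 9 and 7(a),
$$\mathcal T(\mu_{>U};B)\text{ is small for all }B\ge U/2.\tag{5.1}$$
(For $B>N/U$ it vanishes.)

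**Lemma 10.** *Let $\gamma$ be a divisor sum of level $U^2$ such that $\|\gamma1_{[1,X]}\|_{U^s(X)}\ll N^{-c}$ for $N^{2/3}\le X\le N$. Then $\mathcal T(\gamma;B)$ is small for $B\le U$.*

*Proof.* Take $P$ as in Lemma 5, and let $E(d)=\sum_{m\ge1}(1-\varpi(m))F(dm)$. Put $w(p)=p/|\mathcal P|$ on $\mathcal P$ and $w=0$ elsewhere. Then
$$\sum_mF(dm)=\sum_pw(p)\sum_mF(dpm)+E(d).$$
Let $k=O(1)$ be least with $P^k\ge U$, and let $w_i$ be the $i$-fold Dirichlet convolution of $w$. Iterating $k$ times, we obtain
$$\sum_{a\ge1}\gamma(a)F(ab)=\sum_uw_k(u)\sum_{a\ge1}\gamma(a)F(abu)+\sum_{i<k}\sum_{d,u}c_dw_i(u)E(bdu).$$
All products $bdu$ here are at most $N^{1/3}$, and each occurs with total weight $\lesssim1$. By Lemma 5, the second term makes a small contribution to $\mathcal T(\gamma;B)$.

In the first term $U\le bu\le N^{1/3}$. Its contribution is $\lesssim\max\mathcal T(\gamma;B')$, taken over $U/2\le B'\le N^{1/3}$. This is small by Lemma 9. ∎

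Take $\tau\le2^{-s-3}$ and $Q=N^\tau$. We claim that Lemma 10 applies to
$$\gamma_1=\mu_{\le U}*\mu_{\le U}*1,\qquad\gamma_2=\mu_{\le U}*1,\qquad\gamma_3=-(\mu\log)_{\le U}*1-\Lambda_Q.$$
For $\gamma_1$, this follows from (1.7) and both parts of Lemma 7.

In $\gamma_2$ and $\gamma_3$, the divisors $Q<d\le U$ are covered by Lemma 7(b). The function $\Lambda_Q$ is a divisor sum of level $Q$, with coefficients
$$c_d=d\sum_{q\le Q,\ d|q}\frac{\mu(q)\mu(q/d)}{\varphi(q)}\lesssim1.$$
Its Fourier coefficient at $a/q$ is $\mu(q)/\varphi(q)$ for $q\le Q$. So what remains of $\gamma_2$ and $\gamma_3$ has level $Q$, with Fourier coefficients $O(Q^{-c})$ by (1.6). Now (2.2) proves the claim.

Let $B\le U$ and use (1.7). The first term contributes $O(U^2/N)$ to $\mathcal T(\mu;B)$, and the second is $\gamma_1$. In the third, merge $b$ with the variable of $\mu_{>U}*1$, which exceeds $U$, and apply (5.1). Hence
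$$\mathcal T(\mu;B)\text{ is small for }B\le U.\tag{5.2}$$
The case $B=1$ is the required estimate for $\mu$.

For the Liouville function, write $\lambda(x)=\sum_{d^2a=x}\mu(a)$. The terms with $d^2\le U$ are covered by (5.2). The others contribute $O(NU^{-1/2})$.

Finally, $\Lambda=\mu*\log$ gives
$$\Lambda-\Lambda_Q=\gamma_2\cdot\log+\gamma_3+\mu_{>U}*\log.$$
By (5.1) and (5.2), $\mathcal T(\mu_{>U};B)$ is small for every $B$, which handles the last term. Lemma 10 handles $\gamma_3$.

For the first term, write $\log x=\int_1^N1_{x>y}\,dy/y$. The set $\{x>y\}$ is a disjoint union of at most $n$ subcubes. Since the $D_j$ cover all positions, the product of $F$ with the indicator of a subcube has the same form as $F$. So Lemma 10 applies here too.

All three correlations are thus $O(N^{1+C\sigma-c})$, where $c$ and $C$ do not depend on $\sigma$. Taking $\sigma=c/2C$ proves Theorem 3. ∎

## 6. Machines

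Below, $\sigma$ and $\delta_0$ denote the constants given by Theorem 3 for the indicated value of $r$. In each case it suffices to write $F$ as a sum of at most $N^{\delta_0/2}$ products of the kind considered there.

*Proof of Theorem 1.* Use the coloring (1.8) with $d=3H$, and let $r$ be the number of $d$-element sets of colors. Divide the computation into $J=\lceil T/\ell\rceil$ segments of at most $\ell$ steps, where $\ell$ is the block length. The configurations at the ends of the segments can be listed in at most
$$2^{SJ}\le2^{O_H(TS/\sigma n)}\le N^{\delta_0/2}$$
ways, if $\delta$ is small enough. Each list determines the output.

The indicator that $x$ produces a given list is a product over the segments. Each factor tests whether the machine passes from one listed configuration to the next. During a segment each head stays within three specified blocks, so this factor depends on at most $d$ color classes. Collecting the factors according to their sets of colors gives a product of the required kind. ∎

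*Proof of Corollary 4.* If $P$ has degree at most $d$, each monomial involves at most $d$ of the colors in (1.8). Collect the monomials according to their sets of colors. ∎

*Proof of Theorem 2.* Put $r=\lceil k/\theta\rceil$. Choose $\varepsilon$ small in terms of $k$ and $\sigma$, and then $\delta$ much smaller than $\varepsilon$. Every computation has at most $2km$ probes. Divide it into $J\le2k/\varepsilon+1$ segments of at most $\lceil\varepsilon m\rceil$ probes, all but the last of full length.

A *trace* records the nodes at the ends of the segments, and the set $E_i$ of words probed in segment $i$. Since $m\le\delta n$, there are at most $2^{O((S+m)k/\varepsilon)}\le N^{\delta_0/2}$ traces. A trace determines the output. Its indicator is a product whose $i$-th factor depends only on the words in $E_i$.

Fix a trace that occurs, and assign its segments independently and uniformly to $r$ groups. Let $I$ consist of the $l$ lowest or the $l$ highest words. For a given group, the sum of $|E_i\cap I|$ over its segments has mean at most $\theta l+\delta m$. Its variance is at most $\sum_i|E_i|^2\le4k\varepsilon m^2$. By Chebyshev's inequality, it exceeds $\theta l+\delta m+\sigma m/4$ with probability at most $64k\varepsilon/\sigma^2$.

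For small $\varepsilon$, some assignment avoids this event for all groups, both ends, and $O(1/\sigma)$ values of $l$ that include $0$ and $m$ and have gaps at most $\sigma m/4$. For that assignment, the digits probed by each group satisfy (0.2). They form at most $m\le\sigma n$ intervals, so they are $\sigma$-thin. Collecting the factors by group completes the proof. ∎
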